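\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mmN}{\mathcal{N}}
\newcommand{\cv}{\rightsquigarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Characterization of switch behavior]{Characterization of switch behavior in signaling and gene networks with mass-action kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a determinant criterion that is necessary and sufficient for a mass-action network to admit two exponentially stable positive steady states in one stoichiometric class. It applies to networks of any size that are built step by step from enzymatic modifications, binding, synthesis and degradation, subject to structural conditions that keep steady states away from zero and infinity. Cascades, sequential multisite modification, shared enzymes and feedback are allowed, and the enzyme--substrate complexes are retained. For these networks we prove that multistationarity and bistability are equivalent. If every conversion has an enzyme of its own, both are equivalent to the failure of the injectivity criterion of Feliu and Wiuf. As applications, we determine from the wiring diagram which kinase networks with basal enzymes, and which networks of one-site substrates with shared enzymes, can act as switches.
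\end{abstract}

\maketitle

\section{Introduction}
A biochemical switch needs two \emph{stable} steady states that are compatible with the same total amounts. Most of reaction network theory addresses a different question, namely whether there can be two steady states at all. A negative answer rules out a switch. A positive answer leaves the matter open, since all but one of the steady states might be unstable. Stability is the harder property to establish. It involves the whole spectrum of the Jacobian, at several points that are only known implicitly.

The purpose of this paper is to close this gap for a class that contains many of the standard mass-action models of cell signaling and gene regulation. We call these networks \emph{stepwise} (Definition~\ref{def:step}). Each species that is not primary is made from earlier species by one reversible step. Either direction of a step may be catalyzed by several enzymes through the Michaelis--Menten mechanism, and the enzymes may be shared or regulated. Two structural conditions, under which the network is called \emph{admissible} (Definition~\ref{def:adm}), prevent steady states from escaping to the boundary or to infinity.

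We prove that an admissible network is bistable if and only if it is multistationary, and that this happens if and only if one explicit determinant has a negative coefficient (Theorem~\ref{main}). No eigenvalue or Hurwitz determinant has to be computed. When each conversion has a private enzyme, the network is bistable exactly when it is not injective (Theorem~\ref{inj}). For two families the criterion becomes a property of the wiring diagram (Theorems~\ref{kinase} and~\ref{sharing}). For instance, every feed-forward loop of kinases with basal enzymes can be a switch.

Our starting point is the Jacobian criterion of Feliu and Wiuf \cite{FW}, which extends that of Craciun and Feinberg \cite{CF} to networks with conservation laws. It precludes switching, but its failure does not even imply multistationarity. Exact determinant criteria for multistationarity were later found for networks with toric steady states \cite{MFR,PD,DPST} and, by degree theory, for dissipative networks without boundary steady states \cite{CFMW}. Our treatment of multistationarity in \S\ref{sec:det} and \S\ref{sec:deg} adapts these methods. The new part is the passage to stability.

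Bistability has mostly been proved one network, or one family, at a time. Hell and Rendall treated the two-site phosphorylation cycle \cite{HR}, and Feliu, Rendall and Wiuf the cycle with any number of sites \cite{FRW}. Torres and Feliu \cite{TF} gave a symbolic procedure, based on Hurwitz determinants and network reduction, that settles many signaling motifs. Recent results concern small zero-one networks \cite{TZ} and a two-gene circuit \cite{Son}. Bistability can also be lifted from a subnetwork \cite{JS,FWint,BP}, once a bistable subnetwork has been found. We are not aware of an earlier necessary and sufficient criterion that allows an arbitrary wiring of cascades and shared enzymes.

The proof uses the diagonal stabilization theorem of Fisher and Fuller \cite{FF}, which has been applied to reaction networks in, for example, \cite{MR,Vas}. We build the network level by level and stop at the first level at which multistationarity appears. Degree theory then gives two steady states with positive determinant, and the determinants of all earlier levels are positive by minimality. The speeds of the steps can be separated without moving these states. The Michaelis--Menten mechanism causes a difficulty, because a complex cannot relax more slowly than it releases its product. This forces on us minors that do not come from a subnetwork, and Proposition~\ref{stab} shows how to control them.

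The paper is organized as follows. Stepwise networks are introduced in \S\ref{sec:net} and their determinant in \S\ref{sec:det}. Section~\ref{sec:deg} contains the degree argument, \S\ref{sec:thin} two reductions, and \S\ref{sec:stab} the stabilization. The main theorem is proved in \S\ref{sec:main}. In \S\ref{sec:inj} we relate it to injectivity and derive the graphical rules. Section~\ref{sec:core} gives a weaker result for networks that are not stepwise. We close with a summary of the test and of what remains open.

\section{Stepwise networks with mass-action kinetics}\label{sec:net}

\subsection{Notation}
We write $\R_+$ for the positive reals. Species are identified with the unit vectors of $\R^n$ and complexes with non-negative integer vectors. The concentration of a species $v$ is $c_v$. For a complex $y$ and a set $I$ of species we put $c^y=\prod_v c_v^{y_v}$ and $c^I=\prod_{v\in I}c_v$. The mass-action system of a network $\mmN$ is
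$$\dot c=f(c)=\sum_{y\to y'}k_{y\to y'}\,c^y\,(y'-y).$$
The vectors $y'-y$ span the stoichiometric subspace $\Gamma$, of dimension $s$. Two concentration vectors lie in the same \emph{class} if their difference is in $\Gamma$. A steady state is \emph{exponentially stable} if the Jacobian of $f$, restricted to $\Gamma$, has only eigenvalues with negative real part.

The network is \emph{multistationary} if, for some rate constants, some class contains two positive steady states. It is \emph{bistable} if both can be taken exponentially stable. This then occurs on an open set of rate constants and classes. The network is \emph{injective} if, for all rate constants, $f$ is injective on the positive part of each class.

\subsection{Stepwise networks}

\begin{definition}\label{def:step}
A \emph{stepwise network} has \emph{free species} $X_1,\dots,X_m$, of which the first $d\ge0$ are called \emph{primary}. Each $X_t$ with $t>d$ has a \emph{precursor} $u_t$, which is a complex, possibly zero, in $X_1,\dots,X_{t-1}$. \emph{Step} $t$ consists of the \emph{forward conversion} $u_t\cv X_t$ and the \emph{backward conversion} $X_t\cv u_t$.

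Each conversion $z\cv z'$ is carried out by a non-empty finite set of \emph{channels}. A channel $a$ has a \emph{catalyst} $w_a$, which is a complex of free species, and is of one of two types:
\begin{align*}
&\text{\emph{direct}:} && z+w_a\to z'+w_a,\\
&\text{\emph{enzymatic}:} && z+w_a\rightleftharpoons C_a\to z'+w_a.
\end{align*}
In the second case $w_a$ is a single species, the \emph{enzyme}, and the \emph{intermediate} $C_a$ is a further species that occurs in no other channel. We put $y_a=z+w_a$. A direct channel with $w_a=0$ is \emph{spontaneous}. We require:
\begin{enumerate}[(S)]
\item[(S)] The catalysts of step $t$ involve only $X_1,\dots,X_{t-1}$, with the following exception. A conversion that has a spontaneous channel may also have direct channels whose catalyst is a single species $X_k$ with $k\ge t$, provided that step $k$ has only direct channels. Such channels are called \emph{exceptional}.
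\end{enumerate}
An enzyme is \emph{private} if it is primary and occurs in only one channel, and there only as the enzyme. All other enzymes are \emph{shared}.
\end{definition}

We list the $n$ species in this order: first the primary species and then, for each $t$, the forward intermediates of step $t$, the species $X_t$, and the backward intermediates of step $t$. To each species that is not primary we attach a vector, its \emph{move}:
$$\nu_a=C_a-y_a,\qquad \nu_t=X_t-u_t.$$
Let $N$ be the matrix with the moves as columns. Deleting its primary rows leaves a unitriangular matrix. Hence the moves form a basis of $\Gamma$, and $s=n-d$.

The conservation laws are the rows of the non-negative $d\times n$ matrix $W$ determined by $WN=0$ and by the requirement that its first $d$ columns form the identity. We call the column $W_v$ the \emph{composition} of the species $v$.

\subsection{Admissible networks}
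A set $P$ of free species \emph{enables} a conversion if it contains the support of the catalyst of one of its channels. Here we make one convention: in a backward conversion, the channels with shared enzymes, if any, count as a single channel whose catalyst consists of all those enzymes. We call $P$ \emph{closed} if $\supp z\subseteq P$ implies $\supp z'\subseteq P$ for each conversion $z\cv z'$ enabled by $P$. We call $P$ \emph{covering} if it meets the support of every row of $W$.

\begin{definition}\label{def:adm}
A stepwise network is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $X_t$ has zero composition, then its backward conversion has a spontaneous channel, and the catalysts of its exceptional forward channels have non-zero composition.
\item[(A2)] The only closed covering set is the set of all free species.
\end{enumerate}
\end{definition}

Condition (A1) is void when every species takes part in a conservation law. Condition (A2) is a version of the usual siphon condition \cite{ADS}.

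\begin{example}[Signaling networks]\label{ex:sig}
Take any number of proteins. Suppose that the forms of each protein are the vertices of a tree, and that each edge stands for two opposite conversions. Their channels are spontaneous or enzymatic, and the enzymes are forms of proteins. An unregulated enzyme is a protein with one form. Choose one form of each protein as primary, and let the precursor of any other form be its parent in the tree. Then (S) can be met in two situations:
\begin{itemize}
\item Each protein has at most one \emph{active} form, that is, one form acting as an enzyme. We take it as primary. There is no restriction on feedback.
\item The network is \emph{feed-forward}: the proteins can be ordered so that each is modified only by earlier ones.
\end{itemize}
Condition (A2) holds if the proteins can be ordered so that each conversion pointing towards an active form has a spontaneous channel, or a private enzyme, or only enzymes from earlier proteins. Indeed, a closed covering set contains a form of each protein. By induction it contains all active forms, and hence it enables every conversion.

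Thus all feed-forward networks are admissible. They include sequential multisite phosphorylation, the MAPK cascade \cite{HF}, and the cascades with shared phosphatases of \cite{FWsh,GBD}. With one active form per protein, any deactivating feedback may be added, and so may activating feedback on conversions that have a basal rate.
\end{example}

\begin{example}[Gene networks]\label{ex:gene}
A self-activating gene with a leaky promoter $G$ is modeled by
$$0\rightleftharpoons M,\quad G^*\to G^*+M,\quad M\to M+P,\quad P\to0,\quad 2P\rightleftharpoons P_2,\quad G+P_2\rightleftharpoons G^*.$$
This network is admissible with primary species $G$ and steps $M,P,P_2,G^*$. Transcription from $G^*$ is an exceptional channel. The network of mutual repression
\begin{equation}\label{toggle}
A\to A+E,\quad D\to D+B,\quad B\to0,\quad E\to0,\quad A+B\rightleftharpoons C,\quad D+E\rightleftharpoons F
\end{equation}
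from \cite{FW} is admissible with primary species $A$ and $D$.
\end{example}

\subsection{Mass-action kinetics}
We separate the parameters that locate the steady states from those that only set time scales. The \emph{reduced constants} are a number $\kappa_a>0$ for each channel and a number $K_a>0$ for each enzymatic channel. The \emph{speeds} are a positive number $\rho_a$ or $\rho_t$ for each move. A direct channel of step $t$ has rate constant $\rho_t\kappa_a$. An enzymatic channel has binding, catalytic and unbinding constants
\begin{equation}\label{rates}
\rho_aK_a,\qquad \rho_t\kappa_a/K_a,\qquad \rho_a-\rho_t\kappa_a/K_a .
\end{equation}
All rate constants arise in this way. The only constraint on the speeds is that the last number in \eqref{rates} be positive.

Let $R_t^+$ and $R_t^-$ be the sums of $\kappa_ac^{y_a}$ over the forward and the backward channels of step $t$, respectively. Writing $c_a$ for the concentration of $C_a$, put
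$$\Phi_a=c_a-K_ac^{y_a},\qquad \Phi_t=R_t^--R_t^+ .$$
The catalytic reaction of channel $a$ has reaction vector $-\nu_a+\nu_t$ if $a$ is forward and $-\nu_a-\nu_t$ if it is backward. Therefore
\begin{equation}\label{field}
f=-\sum_a\rho_a\Phi_a\,\nu_a-\sum_t\rho_t\Big(\Phi_t+\sum_{a}\pm\frac{\kappa_a}{K_a}\Phi_a\Big)\nu_t .
\end{equation}
The inner sum runs over the enzymatic channels of step $t$, with a plus sign for the backward ones. So the steady states are the common zeros of the $\Phi_a$ and $\Phi_t$. \emph{They do not depend on the speeds.}

\section{The steady-state determinant}\label{sec:det}
A vector of \emph{shares} assigns a number $\theta_a\ge0$ to each channel, with sum one over each conversion. Given reduced constants, the shares at $c\in\R^n_+$ are $\theta_a(c)=\kappa_ac^{y_a}/R_t^\pm(c)$. A \emph{selection} $\pi$ is a choice of one channel in each conversion. We view it as a vector of shares with entries $0$ and $1$, and we put $\theta^\pi=\prod_{a\in\pi}\theta_a$.

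Let $B(\theta)$ be the $s\times n$ matrix with the rows
$$b_a=\nu_a,\qquad b_t(\theta)=\sum_{a\text{ backward}}\theta_ay_a-\sum_{a\text{ forward}}\theta_ay_a,$$
ordered as the columns of $N$. Define
$$\Delta(c,\theta)=\det\begin{pmatrix}W\diag(c)\\ B(\theta)\end{pmatrix},\qquad D=\diag(c)^{-1},\qquad G(c,\theta)=B(\theta)\,D\,N .$$
At a positive steady state,
\begin{equation}\label{grad}
\nabla\Phi_a=c_a\,b_aD,\qquad \nabla\Phi_t=R_t^+\,b_t(\theta(c))D .
\end{equation}
Thus $\Delta(c,\theta(c))$ has the sign of the Jacobian determinant of the steady-state equations extended by the conservation laws, a construction we take from \cite{FW}.

For a set $I$ of $d$ species, let $B(\pi)_I$ and $N_I$ be the square matrices obtained by removing the columns, respectively the rows, in $I$. The \emph{coefficients} of the network are the integers
$$\sigma(\pi,I)=\det(B(\pi)_I)\det(N_I).$$

\begin{lemma}\label{expand}
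We have
$$\Delta(c,\theta)=\Big(\prod_vc_v\Big)\det G(c,\theta)=\sum_{\pi,I}\sigma(\pi,I)\,\theta^\pi c^I .$$
If $I_0$ is the set of primary species and $\pi$ has no exceptional channel, then $\sigma(\pi,I_0)=1$.
\end{lemma}
\begin{proof}
Let $E$ consist of the first $d$ unit vectors. Then $\det(E\ N)=1$ and
$$\begin{pmatrix}W\diag(c)\\ B(\theta)\end{pmatrix}D\,(E\ N)=\begin{pmatrix}\mathrm{Id}&0\\ *&G\end{pmatrix}.$$
This gives the first equality. The row $b_t(\theta)$ is the sum of $\theta_a\theta_{a'}(y_{a'}-y_a)$ over forward channels $a$ and backward channels $a'$. Multilinearity and the Cauchy--Binet formula give the second equality. In the last assertion, both $B(\pi)_{I_0}$ and $N_{I_0}$ are unitriangular.
\end{proof}

\begin{proposition}\label{necessary}
A multistationary stepwise network has a negative coefficient.
\end{proposition}
\begin{proof}
Let $c\ne c'$ be positive steady states in one class, and let $\mu=\log c'-\log c$. Then $b_a\cdot\mu=0$ for all $a$. Along the path $ce^{\tau\mu}$, $0\le\tau\le1$, the function $\log(R_t^-/R_t^+)$ vanishes at both ends and has derivative $b_t(\theta(ce^{\tau\mu}))\cdot\mu$. Hence $B(\bar\theta)\mu=0$, where $\bar\theta>0$ is the average of the shares along the path. Moreover $c'-c=\diag(\bar c)\mu$ for some $\bar c\in\R^n_+$, so $W\diag(\bar c)\mu=0$. Thus $\Delta(\bar c,\bar\theta)=0$. The expansion in Lemma~\ref{expand} has a positive term, and so it has a negative one.
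\end{proof}

Negative coefficients are often easiest to find by the following test.

\begin{lemma}\label{signtest}
Assume that there are no exceptional channels. Let $\pi$ be a selection, let $\mu\neq0$ satisfy $B(\pi)\mu=0$, and let $\gamma\in\Gamma$. Suppose that for each species $v$, either $\gamma_v$ and $\mu_v$ have the same sign in $\{-,0,+\}$, or $v$ is not primary and $\gamma_v=0$. Then some coefficient is negative.
\end{lemma}
\begin{proof}
We can write $\gamma=\diag(c)\mu$ with $c\ge0$ and $c^{I_0}>0$. Then $\Delta(c,\pi)=0$, while the term of $I_0$ in its expansion is positive.
\end{proof}

\begin{example}
If $\pi$ has no exceptional channel, then $\ker B(\pi)$ is spanned by the columns of a matrix $A$ whose primary rows form the identity. We get $\Delta(c,\pi)=\det(W\diag(c)A)$. For \eqref{toggle} this equals
$$(c_A+c_C)(c_D+c_F)-c_Cc_F=c_Ac_D+c_Ac_F+c_Cc_D .$$
So the network is not multistationary, although it is not injective \cite{FW}.

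For the two-site cycle with kinase $E$, phosphatase $F$ and forms $S_0,S_1,S_2$, take $E,F,S_0$ as primary. The species $ES_0$, $F$, $S_2$ have compositions $(1,0,1)$, $(0,1,0)$, $(0,0,1)$. Their rows in $A$ are $(1,0,1)$, $(0,1,0)$, $(2,-2,1)$. The corresponding coefficient is $-1$.
\end{example}

\section{Steady states with positive determinant}\label{sec:deg}
Candidates for the two states of a switch come from a homotopy of the kind used in \cite{CHW}.

\begin{proposition}\label{degree}
Let $\mmN$ be an admissible network with a negative coefficient. Then for some reduced constants, some class contains two positive steady states $c$ with $\Delta(c,\theta(c))>0$.
\end{proposition}
\begin{proof}
Fix any reduced constants and any $T\in\R^d_+$. We first show that the map $(Wc-T,\Phi_a,\Phi_t)$ has degree one on $\R^n_+$. For $\tau\in[0,1]$ replace $R_t^+$ and $R_t^-$ by
$$\tau R_t^++(1-\tau)c^{u_t}\qquad\text{and}\qquad \tau R_t^-+(1-\tau)c_{X_t}.$$

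The positive zeros are bounded, uniformly in $\tau$. Species with non-zero composition are bounded by $Wc=T$. If $X_t$ has zero composition, then by (A1) its backward sum is at least a fixed positive multiple of $c_{X_t}$. Its forward sum involves only earlier species and species with non-zero composition. So $c_{X_t}$ is bounded by induction on $t$. Finally, $c_a=K_ac^{y_a}$.

Let $(c,\tau)$ be a limit of positive zeros, and let $P$ be the set of free species with positive concentration in $c$. If $c_a>0$ then $\supp y_a\subseteq P$. Since $Wc=T$, the set $P$ is covering. Suppose that $P$ enables $z\cv z'$ and contains $\supp z$. Then the sum belonging to this conversion is positive. So is the opposite sum, which is a multiple of $c^{z'}$. Hence $P$ is closed, and $c\in\R^n_+$ by (A2). The zeros of the homotopy therefore lie in a compact subset of $\R^n_+$.

At $\tau=0$ the equations $\Phi_a=\Phi_t=0$ say that $c_v=\lambda_ve^{W_v\cdot\eta}$, with fixed $\lambda_v>0$ and $\eta\in\R^d$. The equation $Wc=T$ then says that $\eta$ is a critical point of $\sum_v\lambda_ve^{W_v\cdot\eta}-T\cdot\eta$. This function is strictly convex and coercive, so there is exactly one zero. There $B=N^t$, and $G$ is positive definite. The degree is thus one.

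Now let $\sigma(\pi,I)<0$. Make the concentrations in $I$ large, and then take positive shares close to $\pi$. This gives $c^*,\theta^*>0$ with $\Delta(c^*,\theta^*)<0$. For $K_a=c_a^*/(c^*)^{y_a}$ and $\kappa_a=\theta_a^*/(c^*)^{y_a}$, the point $c^*$ is a steady state with shares $\theta^*$. At any positive $c$, the Jacobian determinant of
$$\Psi(c)=\big(Wc,\ c_a/c^{y_a},\ R_t^-/R_t^+\big)$$
has the sign of $\Delta(c,\theta(c))$. By Sard's theorem there is a regular value near $\Psi(c^*)$ that has a preimage with $\Delta<0$. Its fiber is the set of positive steady states in one class, for new constants $K_a$ and with the forward constants of each step multiplied by a common factor. This change does not affect the shares. The signs of $\Delta$ on the fiber add up to one, and one of them is negative. Hence at least two are positive.
\end{proof}

\section{Thin networks and truncations}\label{sec:thin}
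A stepwise network is \emph{thin} if each backward conversion has at most one channel with a shared enzyme.

\begin{lemma}\label{thin}
Let $\mmN$ be admissible with a negative coefficient. By deleting reactions one obtains a thin admissible network that has a negative coefficient and the same stoichiometric subspace.
\end{lemma}
\begin{proof}
Let $\sigma(\pi,I)<0$. In each backward conversion with several shared enzymes, keep one of their channels, namely the one in $\pi$ if there is one. In the others delete the catalytic reaction. What remains of such a channel is $y_a\rightleftharpoons C_a$. We regard $C_a$ as a free species, listed after $X_m$, with precursor $y_a$ and two spontaneous channels. The moves and the rows of $B(\pi)$ are unchanged up to order. So $\Gamma$ and the negative coefficient are preserved, and clearly so are (S) and (A1).

Let $P$ be closed and covering in the new network. If $C_a\in P$ then $\supp y_a\subseteq P$. Hence $P\cap\{X_1,\dots,X_m\}$ is covering. It is closed in $\mmN$ by our convention on shared enzymes. Thus $P$ contains every $X_t$, and then every new free species.
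\end{proof}

We now divide the ordered list of species into consecutive \emph{levels}. The primary species form level $0$. Each forward intermediate forms a level of its own. Each $X_t$ forms a level together with the backward intermediates of step $t$. A move has the level of its species.

The \emph{truncation} $\mmN_\ell$ consists of the species of level at most $\ell$ and the reactions that involve only these. Forward intermediates of an unfinished step are regarded as free species, as in the previous proof. The only channels lost from a finished step are exceptional ones whose catalyst has level above $\ell$.

Let $G_\ell$ be the principal submatrix of $G$ indexed by the moves of level at most $\ell$. Put
$$\Delta_\ell(c,\theta)=\Big(\prod_{v\text{ of level}\,\le\,\ell}c_v\Big)\det G_\ell(c,\theta).$$

\begin{lemma}\label{trunc}
Let $\mmN$ be thin and admissible. Then $\mmN_\ell$ is admissible. Its steady-state determinant is $\Delta_\ell$, provided that the share of each lost channel is added to that of the spontaneous channel of the same conversion. In particular, if $\mmN_\ell$ has no negative coefficient, then
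$$\Delta_\ell>0\quad\text{and}\quad\partial\Delta_\ell/\partial c_v\ge0$$
for all $v$ and all positive $c$ and $\theta$.
\end{lemma}
\begin{proof}
Conditions (S) and (A1) are inherited. Let $P$ be closed and covering in $\mmN_\ell$. Removing the former intermediates leaves a covering set. Extend it through the remaining steps, in order, by adding $X_t$ exactly when $\supp u_t$ is already present. The resulting set is closed for the remaining steps by construction. It is closed for the other steps because a conversion that lost a channel has a spontaneous one. By (A2) it consists of all free species of $\mmN$. It follows that $P$ consists of all free species of $\mmN_\ell$.

Moves of level at most $\ell$ are supported on species of level at most $\ell$. So only these columns of $B(\theta)$ enter $G_\ell$. On them, the complex $y_a$ of a lost channel agrees with that of the spontaneous channel. This identifies $\Delta_\ell$, and the inequalities follow from Lemma~\ref{expand}.
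\end{proof}

\section{Simultaneous stabilization of steady states}\label{sec:stab}
We use the theorem of Fisher and Fuller in a form that applies to finitely many matrices at once.

\begin{lemma}[\cite{FF}]\label{FF}
Let $H$ be a real $s\times s$ matrix with positive leading principal minors. For all small $\delta>0$, the eigenvalues of $\diag(\delta,\delta^2,\dots,\delta^s)H$ have positive real part.
\end{lemma}
\begin{proof}
Let $h_0=1,h_1,\dots,h_s$ be the leading minors. The sum of the principal $k\times k$ minors of the scaled matrix is $\delta^{k(k+1)/2}(h_k+O(\delta))$. Substitute $\lambda=\delta^k\lambda'$ in the characteristic polynomial. The terms containing $h_{k-1}$ and $h_k$ dominate, so there is an eigenvalue $\delta^k(h_k/h_{k-1}+o(1))$. This holds for each $k=1,\dots,s$.
\end{proof}

By \eqref{rates}, a step cannot be made much faster than the binding reactions of its enzymes. In this section we therefore order the moves by level and, within the level of $X_t$, we put $\nu_t$ last. Some leading minors of $G$ then end in the middle of a level.

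\begin{proposition}\label{stab}
Let $\mmN$ be thin. Fix reduced constants and finitely many positive steady states. Assume that the following hold at each of them, with $\theta=\theta(c)$.
\begin{enumerate}[(a)]
\item $\Delta_\ell>0$ for every level $\ell$.
\item If $a$ is a backward channel with shared enzyme $w$, and $C_a$ has level $\ell$, then
$$\frac1{c_a}+\frac{1}{\Delta_{\ell-1}}\frac{\partial\Delta_{\ell-1}}{\partial c_w}>0,$$
where the derivative is taken at fixed $\theta$.
\end{enumerate}
Then there is one choice of speeds for which all these steady states are exponentially stable.
\end{proposition}
\begin{proof}
We show that all leading principal minors of $G$ are positive. For those that end a level, this is (a). Any other leading submatrix is indexed by the moves of level at most $\ell-1$ and by moves $\nu_a$, $a\in A$. Here $A$ is a non-empty set of backward enzymatic channels of one step $t$.

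Let $B'$ and $N'$ be the rows of $B$ and the columns of $N$ of level at most $\ell-1$. Put
$$Z=D-DN'G_{\ell-1}^{-1}B'D .$$
The Schur complement of $G_{\ell-1}$ in the submatrix is $(\nu_a^tZ\nu_{a'})_{a,a'\in A}$.

If a species has a zero row in $N'$ and a zero column in $B'$, then its row and column in $Z$ are those of $D$. This applies to the $C_a$ and to the private enzymes $w_a$ with $a\in A$. It also applies to $X_t$. Indeed, step $t$ has an enzymatic channel, so by (S) the species $X_t$ catalyzes no earlier step. Now $\nu_a=C_a-X_t-w_a$, and at most one $w_a$ is shared. Hence the Schur complement equals
\begin{equation}\label{schur}
\diag\Big(\frac1{c_a}+Z_{w_aw_a}\Big)_{a\in A}+\frac1{c_{X_t}}\mathbf 1\mathbf 1^t .
\end{equation}
For a private enzyme $w$ we have $Z_{ww}=1/c_w$. For the shared one, differentiation of $\log\det(B'DN')$ gives
$$\frac{1}{\Delta_{\ell-1}}\frac{\partial\Delta_{\ell-1}}{\partial c_w}=\frac1{c_w}-\frac1{c_w^2}\big(N'G_{\ell-1}^{-1}B'\big)_{ww}=Z_{ww}.$$
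By (b), the matrix \eqref{schur} is positive definite. So this minor is positive too.

By \eqref{field} and \eqref{grad}, the Jacobian of $f$ on $\Gamma$ has the matrix $-\diag(\rho)\Lambda G$ in the basis of moves. The matrix $\Lambda$ does not depend on $\rho$ and has a positive diagonal. It is lower triangular, because each $\nu_a$ precedes the move of its step. Thus $\Lambda G$ has positive leading minors at each of the steady states. Give the $j$-th move the speed $\delta^j$. For small $\delta$, the constants \eqref{rates} are positive and Lemma~\ref{FF} applies at all the steady states.
\end{proof}

\section{Bistable stepwise networks}\label{sec:main}

\begin{theorem}\label{main}
Let $\mmN$ be an admissible stepwise network with mass-action kinetics. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\mmN$ is bistable.
\item $\mmN$ is multistationary.
\item $\sigma(\pi,I)<0$ for some selection $\pi$ and some set $I$ of $d$ species.
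\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{necessary}. Assume (iii). Exponentially stable steady states persist when reactions that do not enlarge $\Gamma$ are added with small rate constants. By Lemma~\ref{thin}, we may therefore assume that $\mmN$ is thin.

Let $\ell$ be the first level for which $\mmN_\ell$ has a negative coefficient. By Lemma~\ref{trunc} and Proposition~\ref{degree}, there are reduced constants for $\mmN_\ell$ and a class $Wc=T$ containing two positive steady states with $\Delta_\ell>0$. We extend them to $\mmN$ so that the remaining species have small concentrations.

Call a species \emph{new} if its level exceeds $\ell$. Let $|y|$ be the number of new molecules in a complex $y$. Keep the constants of $\mmN_\ell$; they also determine $K_a$ for the intermediates of an unfinished step that belong to $\mmN_\ell$. For $\varepsilon>0$, define the missing constants by
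$$K_a=\varepsilon^{1-|y_a|},\qquad
\kappa_a=\begin{cases}\varepsilon^{1-|y_a|}&\text{if $a$ is exceptional,}\\ \varepsilon^{-|y_a|}&\text{otherwise.}\end{cases}$$
Substitute $c_v=\varepsilon\tilde c_v$ for the new species, and divide the equations of the new intermediates by $\varepsilon$. The system $Wc=T$, $\Phi_a=\Phi_t=0$ becomes polynomial in $\varepsilon$.

At $\varepsilon=0$ it consists of the system of $\mmN_\ell$ and one equation for each new species. That equation is linear in $\tilde c_v$, with positive coefficient, and expresses $\tilde c_v$ as a positive function of the preceding variables. Both steady states of $\mmN_\ell$ thus extend to positive non-degenerate solutions. By the implicit function theorem, $\mmN$ has two corresponding positive steady states with $Wc=T$ for small $\varepsilon>0$. As $\varepsilon\to0$, their new concentrations tend to zero and their shares converge. The shares of the exceptional channels outside $\mmN_\ell$ tend to zero.

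We verify the hypotheses of Proposition~\ref{stab} at these two states. For levels $k<\ell$, condition (a) follows from the minimality of $\ell$ and Lemma~\ref{trunc}. So does condition (b) for levels $k\le\ell$.

For $k\ge\ell$, expand $\Delta_k$ as in Lemma~\ref{expand}. A term survives in the limit only if $I$ contains no new species and $\pi$ contains no exceptional channel outside $\mmN_\ell$. In that case the two matrices defining the coefficient are block triangular, with a unitriangular block for the new species. So the coefficient is the corresponding coefficient of $\mmN_\ell$. It follows that $\Delta_k$ tends to the value of $\Delta_\ell$ at the original steady state, which is positive. This gives (a) for small $\varepsilon$.

Finally, for a level $k>\ell$, the second term in (b) stays bounded, while $1/c_a\to\infty$. Hence (b) holds for small $\varepsilon$. By Proposition~\ref{stab}, both steady states are exponentially stable for suitable speeds.
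\end{proof}

Example~\ref{ex:sig} gives the following special case.

\begin{corollary}
A feed-forward signaling network, in which the forms of each protein are arranged in a tree of reversible modifications, is bistable if and only if it is multistationary. This holds however the enzymes are shared.
\end{corollary}

\begin{remark}
Condition (A2) cannot be dropped. The network $P\to S$, $S+2P\to3P$ is stepwise with primary species $P$, and $\{S\}$ is closed and covering. Its positive steady states solve a quadratic equation. When there are two, one of them is unstable.
\end{remark}

\begin{remark}
The equivalence of (i) and (ii) persists if enzymatic channels are replaced by longer chains $y\rightleftharpoons C^1\rightleftharpoons\dots\rightleftharpoons C^r\to y'$, as in processive modification. At a steady state, the total concentration of the $C^i$ and the flux through the chain are constant multiples of $c^y$. So multistationarity passes to the short mechanism. Bistability passes back, since inserting intermediates and adding linearly dependent reactions preserve multiple exponentially stable steady states \cite{BP}.
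\end{remark}

\section{Injectivity and wiring diagrams}\label{sec:inj}
Models of signaling often give each conversion a background enzyme. For such models the criterion of \cite{FW} is exact. The proof uses these enzymes to supply constant fluxes, much as inflow reactions do in \cite{CF}.

\begin{theorem}\label{inj}
Let $\mmN$ be an admissible network in which every conversion has a channel with a private enzyme. Then $\mmN$ is bistable if and only if it is not injective.
\end{theorem}
\begin{proof}
A bistable network is not injective. Conversely, let $f(c)=f(c')$ for distinct positive $c,c'$ in one class. We write $[g]=g(c')-g(c)$. By \eqref{field}, all $[\Phi_a]$ and $[\Phi_t]$ vanish. Replace $c_a$ by $K_ac^{y_a}$ at both points. This leaves $c'-c$ unchanged and makes every $\Phi_a$ zero.

Suppose that the common value of $\Phi_t$ has modulus $r>0$. In the conversion of step $t$ with the smaller sum, choose a channel $a$ with a private enzyme. Let $e$ be the concentration of this enzyme, write $c^{y_a}=xe$, and put $p=\kappa_axe$. Conservation of the enzyme gives $[e]=-[c_a]=-(K_a/\kappa_a)[p]$. So $[x]$ has the sign of $-[e]$, and $[(p+r)/x]$ has the sign of $[e]$. Choose $\lambda>0$ with $\lambda[(p+r)/x]=[e]$. At both points, replace
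$$e\ \text{ by }\ \lambda(p+r)/x,\qquad c_a\ \text{ by }\ (K_a/\kappa_a)(p+r).$$
Replace also $(\kappa_a,K_a)$ by $(1/\lambda,\,K_a/(\kappa_a\lambda))$. Then $c'-c$ is unchanged, $\Phi_a$ is still zero, and $\Phi_t$ becomes zero. No other equation is affected, because the enzyme is private.

After treating every step, we have two positive steady states in one class. Theorem~\ref{main} applies.
\end{proof}

A \emph{kinase network} is given by a directed graph, its \emph{diagram}. Each vertex $p$ is a protein with an inactive form $S_p$ and an active form $P_p$. These are interconverted by a private kinase and a private phosphatase. For each arrow $q\to p$, the form $P_q$ is a further kinase of $S_p$. All channels are enzymatic. The network is admissible by Example~\ref{ex:sig}.

A \emph{cycle} of the diagram is a cycle of the underlying undirected multigraph. It is \emph{alternating} if, at each of its vertices, its two arrows both enter or both leave. A loop is not alternating.

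\begin{theorem}\label{kinase}
A kinase network is bistable if and only if its diagram has a cycle that is not alternating. Otherwise it is injective.
\end{theorem}
\begin{proof}
Let $H$ be the multigraph on the forms with a \emph{modification edge} $S_pP_p$ for each protein and a \emph{binding edge} $P_qS_p$ for each arrow. A non-alternating cycle lifts to a cycle of $H$ through a modification edge. Conversely, a shortest such cycle of $H$ has no modification edge as a chord. So it visits each of its proteins once and comes from a non-alternating cycle.

Suppose first that all modification edges are bridges of $H$. Assume that $c\ne c'$ are positive steady states in one class, and let $\mu=\log c'-\log c$. By conservation of a private enzyme, $\mu$ has the same sign at its intermediate as at its substrate. In particular $\mu$ does not vanish on all forms.

For a form $i$, let $\tau_i$ be the change from $c$ to $c'$ in its total amount, free or bound. Let $\varphi_i$ be the change in the rate of the conversion leaving $i$. The two forms of a protein have opposite $\tau$ and equal $\varphi$. Call the components of the graph of binding edges \emph{clusters}. If $i$ maximizes $|\mu|$ in its cluster, then at each intermediate containing $i$ the value of $\mu$ is zero or has the sign of $\mu_i$. Hence $\tau_i$, $\varphi_i$ and $\mu_i$ have the same sign.

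Start from a maximizer $i$ with $\mu_i\ne0$. At the other form $i'$ of its protein, $\tau$ and $\varphi$ have opposite non-zero signs. So the cluster of $i'$ has a maximizer $j\neq i'$, and $\mu_j\ne0$. Repeating this gives an infinite walk without backtracking in the forest obtained by contracting the clusters. This is impossible. The network is thus not bistable, and it is injective by Theorem~\ref{inj}.

Now take a non-alternating cycle $p_1,\dots,p_L$, oriented so that its lift enters $p_1$ at $S_{p_1}$ and leaves at $P_{p_1}$. If $L\ge2$, then it enters $p_2$ at $S_{p_2}$. Let $C_k$ be the intermediate of the edge by which it enters $p_k$. We construct $\pi$, $\mu$ and $\gamma$ for Lemma~\ref{signtest}.

Declare some proteins \emph{split}. If $L$ is odd, only $p_1$ is split. If $L$ is even, $p_2$ is split, and $p_1$ is split exactly when the lift leaves $p_2$ at $P_{p_2}$. Let the sign of $\mu$ change across each binding edge of the cycle and between the two forms of a split protein. Let it agree on the two forms of every other $p_k$. The number of changes around the lift is even, so this is consistent. Set $|\mu|=1$ at $S_{p_1}$, $|\mu|=L+1$ at $P_{p_1}$, and $|\mu|=L+2-k$ at both forms of $p_k$ for $k\ge2$. At each intermediate, $\mu$ is the sum of its values at the two constituents. Then $\mu_{C_k}=\pm1$, with sign opposite to that of the entry form of $p_k$.

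For a split protein $p_k$, select the channel of $C_k$ and the phosphatase. Give the intermediate of the phosphatase the value $\mu_{C_k}$, and that of the private kinase half the value at $S_{p_k}$. For the other $p_k$, select the private channels and give both intermediates the value $\pm\frac12$, with the sign of the forms. In each case the value at a private enzyme has sign opposite to the value at its intermediate. For proteins off the cycle, select the private channels and put $\mu=0$ on their forms and private enzymes. Then $B(\pi)\mu=0$.

Put $\gamma=0$ on the intermediates of arrows off the cycle, and on the forms, private enzymes and private intermediates of proteins off the cycle. Put $\gamma_{C_k}=t_k\mu_{C_k}$ with $t_k>0$. The conservation law of a split protein can be met with the required signs for any $t_k$, since its two forms have opposite signs. That of any other $p_k$ can be met if $t_k>t_{k+1}$, with indices taken cyclically. These inequalities are compatible because some protein is split. The law of each private enzyme is met by its free form. Lemma~\ref{signtest} and Theorem~\ref{main} now give bistability.
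\end{proof}

So kinase networks whose diagram is a tree or a bi-fan never switch, while those containing a feedback loop or a feed-forward loop can.

Our second rule concerns enzyme sharing without cascades, studied for small motifs in \cite{FWsh}. Let the vertices of a multigraph be unregulated enzymes. Let each edge be a substrate with two forms, modified by the enzyme at one end and restored by the enzyme at the other. There are no further channels.

\begin{theorem}\label{sharing}
This network is bistable if and only if the multigraph has a cycle of even length.
\end{theorem}
\begin{proof}
There is only one selection $\pi$. A vector $\mu\in\ker B(\pi)$ takes a common value $m_e$ at the two intermediates of an edge $e=EF$. Its values at the two forms are $m_e-\mu_E$ and $m_e-\mu_F$.

Let $\mu\ne0$ come from two positive steady states in one class. On the support of each conservation law, $\mu$ vanishes or takes both signs. Hence it is non-zero at some enzyme. If $\mu_E>0$, then $m_e<0$ for some edge $e=EF$. One form of $e$ must have a positive value, so $\mu_F<m_e<0$. The same holds with all signs reversed. We obtain an infinite walk along which the signs of both vertices and edges alternate. It contains an even cycle.

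Conversely, on an even cycle take $\mu_E=\pm2$ and $m_e=\pm1$, both alternating. Each enzyme of the cycle then has an intermediate of the opposite sign, and each substrate of the cycle has forms of opposite signs. Put $\mu=0$ at the other enzymes. For the other substrates, choose $m_e$ so that $\mu$ vanishes at the primary form. All conservation laws can then be met by a vector $\gamma$ as in Lemma~\ref{signtest} that vanishes off the cycle. Apply Theorem~\ref{main}.
\end{proof}

\section{Networks with an arbitrary core}\label{sec:core}
A protein whose sites are modified in random order is not stepwise, because its forms do not make up a tree. For such networks we prove a weaker statement, in which the complexes are dead ends. These are the canonical models of \cite{FWint}.

A network is \emph{conservative} if it has a conservation law with all entries positive. We use the following consequence of degree theory \cite{CFMW}. Suppose that a class of a conservative mass-action system contains a positive point, contains no boundary steady state, and has only non-degenerate steady states. Then the signs of $\det(-J|_\Gamma)$ at these steady states add up to one, where $J$ is the Jacobian.

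\begin{theorem}\label{core}
Let $\mathcal M$ be a conservative network. Assume that, for all rate constants, no class with a positive point contains a boundary steady state, and every positive steady state is exponentially stable. Let $\mmN$ be obtained by adding reactions $y_k\rightleftharpoons C_k$, where the $y_k$ are non-zero complexes in the species of $\mathcal M$ and the $C_k$ are distinct new species. If $\mmN$ is multistationary, then it is bistable.
\end{theorem}
\begin{proof}
Give the new reactions the constants $\rho_kK_k$ and $\rho_k$. The steady states of $\mmN$ are the pairs $(x,z)$ where $x$ is a steady state of $\mathcal M$ and $z_k=K_kx^{y_k}$. The vector $x+\sum z_ky_k$ has the same support as $x$. So if the class of $(x,z)$ contains a positive point, then so does the class of $x$, and $(x,z)$ is positive. The degree formula therefore applies to $\mmN$, and to the networks with fewer $C_k$.

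Let $J_0$ be the Jacobian of $\mathcal M$ at $x$, and let $\Gamma_0$ be its stoichiometric subspace. Let $\Pi$ be the projection onto $\ker J_0$ along $\Gamma_0$, and let $Y$ have the columns $y_k$. Decompose $\Gamma$ into $\Gamma_0$ and the span of the vectors $C_k-y_k$. The Schur complement of $J_0|_{\Gamma_0}$ in $J|_\Gamma$ is
$$-\diag(\rho_kz_k)\big(\diag(z)^{-1}+Q\big),\qquad Q=Y^t\diag(x)^{-1}\Pi Y .$$
The matrix $Q$ depends only on $x$ and the constants of $\mathcal M$. If none of its principal minors were ever negative, the degree formula would give one steady state in each class.

Choose a minimal index set whose minor is negative somewhere, and number it $1,\dots,r$. Keep only $C_1,\dots,C_r$. For large $K_k$ there is a steady state with $\det(\diag(z)^{-1}+Q)<0$. The positive steady states $x$ of $\mathcal M$ form a manifold. Apply Sard's theorem to the map sending $(x,z)$ to its total amounts and the ratios $z_k/x^{y_k}$. As in Proposition~\ref{degree}, we get a class with two steady states of positive determinant. The smaller leading minors of $\diag(z)^{-1}+Q$ are positive there, by minimality.

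Restore the other $C_k$ with small $K_k$. Both steady states persist, and the larger leading minors are positive because the new $z_k$ are small. Now take $\rho_k=\eta\delta^k$. For small $\delta$, Lemma~\ref{FF} shows that the Schur complement is stable at both states. As $\eta\to0$, the eigenvalues of $J|_\Gamma$ either tend to those of $J_0|_{\Gamma_0}$ or agree with those of the Schur complement up to $o(\eta)$. So both states are exponentially stable for small $\eta$.
\end{proof}

Consider a feed-forward signaling network whose proteins have arbitrary strongly connected modification graphs. Let $\mathcal M$ be the network in which each enzyme acts in a single direct reaction. By induction along the proteins, $\mathcal M$ has no boundary steady state with positive totals. Its Jacobian is block triangular, with irreducible Markov generators on the diagonal, so its positive steady states are exponentially stable. The steady states of the full network are those of $\mathcal M$ with each enzyme--substrate complex attached as a dead end, for suitable constants. Hence, whenever the full network is multistationary, this canonical model is bistable.

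\section{Concluding remarks}
For admissible stepwise networks, switch behavior is decided by the signs of finitely many integer determinants. Any method that proves multistationarity of such a network, for example those of \cite{CFMW,PD,GBD}, therefore also proves bistability. The test is as follows.
\begin{itemize}
\item Choose the primary species, and check (S), (A1) and (A2).
\item For each selection $\pi$, expand the polynomial $\Delta(c,\pi)$.
\item If no coefficient is negative, no class has two positive steady states, whatever the rate constants. Otherwise the network is bistable on an open set of parameters.
\end{itemize}

Theorem~\ref{main} concerns the capacity of a network. It does not say that given multistationary rate constants are bistable, and the constants it produces have widely separated time scales.

Two cases are left open. If the modification graphs have cycles, Theorem~\ref{core} gives bistability of the canonical model, but we have not proved it for the model in which every complex is productive. We also do not know whether the convention on shared enzymes in (A2) can be removed.

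\end{document}
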